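# Finite-range corrections to the pairing gap of a dilute Fermi gas at third order in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dilute two-component Fermi gas with a general short-range interaction and scattering length $a<0$. For a contact interaction, the weak-coupling gap is known one order beyond the Gor'kov–Melik-Barkhudarov result, but the range of the interaction has been included in this expansion only at tree level. We go two orders further and obtain, through order $k_F^3$, the ratio of the gap to that of the contact gas with the same $k_Fa$. This requires all diagrams up to third order with one momentum-dependent vertex, which we evaluate in closed form. The ratio depends only on $a$, the effective range, the shape parameter and the $p$-wave scattering volume. It also applies to the critical temperature. Three-body forces enter at the next order, so this is the last order fixed by two-body phase shifts alone.

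## I. Introduction

Cold fermionic atoms and the neutrons in the crust of a neutron star both pair through an $s$-wave interaction with a large scattering length. This makes it attractive to infer the neutron gap from the atomic one. The neutron interaction, however, has a sizeable range, and one needs to know how the gap depends on it.

For a contact interaction, the gap $\Delta_0$ at weak coupling is

$$
\ln\frac{\Delta_0}{E_F}=\frac1\lambda+\frac73(\ln2-1)+c_1\lambda+\dots,\qquad \lambda=\frac{2k_Fa}{\pi}. \tag{1}
$$

The constant term is due to Gor'kov and Melik-Barkhudarov (GMB) [1]. Urban and Ramanan [2] recovered it numerically in a third-order calculation of the Nambu–Gor'kov self-energy, using low-momentum interactions fitted to the contact phase shifts. Beane, Capatti and Farrell [3] set up the calculation of $c_1$. Beane, Farrell and Shotwell [4] corrected its value, found the closed form, $c_1\approx-0.1526$, and identified further corrections proportional to $\Delta/E_F$. Both Refs. [2] and [4] leave the finite-range interaction of neutron matter as a next step.

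For the Hartree shift $U=\mu-E_F$, the range dependence follows from known results for the ground-state energy [5–7]. For the gap, the range has been treated at mean-field level [8] and in numerical screening calculations [9,10]. The only systematic result that we know is the tree-level replacement $1/a\to1/a-r_ek_F^2/2$ [4,11], which changes $\ln\Delta$ at order $k_F$.

Here we compute the range dependence of $\ln\Delta$ at orders $k_F^2$ and $k_F^3$. The result is given in Eqs. (23) and (24). We work in diagrammatic perturbation theory and, as in Eq. (1), drop terms that vanish with $\Delta/E_F$, since they are exponentially small.

Section II introduces the interaction and identifies the diagrams that are needed. Section III evaluates them order by order. Section IV gives the result, its checks and a discussion, and Sec. V is a summary. The integrals are worked out in the appendices.

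## II. Low-momentum interaction

We consider equal masses and equal populations, and an interaction that falls off at least exponentially. Its phase shifts satisfy

$$
k\cot\delta_0=-\frac1a+\frac{r_e}{2}k^2+v_2k^4+\dots,\qquad \tan\delta_1=-v_pk^3+\dots \tag{2}
$$

We need the $p$-wave interaction only to first order. Its spin-orbit and tensor parts then average to zero in the singlet superfluid, so for neutrons $v_p=(v_{^3P_0}+3v_{^3P_1}+5v_{^3P_2})/9$. We define

$$
\rho=\tfrac12k_F^2\,a\,r_e,\qquad \eta=k_F^2\,v_p/a. \tag{3}
$$

From now on $\hbar=m=k_F=1$, except when we count powers of $k_F$. Vertices are multiplied by the density of states $N_0=1/2\pi^2$, and correspondingly $\int_k=N_0^{-1}\int d\omega\,d^3k/(2\pi)^4$. The propagator is $G(k)=1/(i\omega-\xi_k)$ with $\xi_k=(k^2-1)/2$. We abbreviate $\ell=\ln2$.

In dimensional regularization, the vertex that reproduces Eq. (2) up to two derivatives is $\lambda F$ [5], with

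$$
F=1+\frac\rho2(q^2+q'^2)+3\eta\,\mathbf q\cdot\mathbf q'=1+\alpha q_d^2+\beta q_x^2. \tag{4}
$$

Here $\mathbf q,\mathbf q'$ are the relative momenta, $\mathbf q_{d,x}=\mathbf q\mp\mathbf q'$ are the direct and exchange transfers, $\alpha=(\rho-3\eta)/4$ and $\beta=(\rho+3\eta)/4$. No logarithmic divergence occurs in the integrals below, so the regularization amounts to dropping pure powers of the cutoff.

In a particle-hole channel, the antisymmetrized vertex is $\frac\lambda2(V_c+V_s\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)$. For transfer $\mathbf q$ and mean momenta $\mathbf p,\mathbf p'$ of the two particle-hole pairs,

$$
V_c=1+bq^2+c(\mathbf p-\mathbf p')^2,\qquad -V_s=1+\beta q^2+\alpha(\mathbf p-\mathbf p')^2, \tag{5}
$$

where

$$
b=2\alpha-\beta=\frac{\rho-9\eta}4,\qquad c=2\beta-\alpha=\frac{\rho+9\eta}4.
$$

Let us now count powers. A two-body vertex with $2j$ derivatives is of order $k_F^{2j+1}$. The three-body vertex without derivatives vanishes by the Pauli principle, and the one with two derivatives contributes to the pair interaction at order $k_F^6$. Since $\ln\Delta$ is the inverse of a pair interaction of order $k_F$, a term of order $k_F^n$ in the latter changes $\ln\Delta$ at order $k_F^{n-2}$. Through order $k_F^3$ there are thus three kinds of contributions:

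1. Diagrams with contact vertices only. They cancel in $\ln(\Delta/\Delta_0)$.
2. Four-derivative vertices at tree level. They are included by using $-\frac2\pi\tan\delta_0(k_F)$ for the first-order pair interaction on the Fermi surface.
3. Diagrams up to third order with exactly one two-derivative vertex.

All loop diagrams are therefore linearized in $\rho$ and $\eta$, or equivalently in $b$ and $c$.

## III. Gap equation in perturbation theory

### A. Separation of the Cooper logarithm

The anomalous self-energy satisfies

$$
\Sigma_{12}(k)=-\int_{k'}I(k,k')\,D(k')\,\Sigma_{12}(k'), \tag{6}
$$

where $D\Sigma_{12}$ is the anomalous propagator and $I=\lambda I_1+\lambda^2I_2+\lambda^3I_3+\dots$ is the singlet $s$-wave vertex that is irreducible in the Cooper channel. Up to terms that vanish with $\Delta$, the vertex $I$ can be computed in the normal state.

Without normal self-energy, $D=1/(\omega^2+\xi_k^2+\Delta^2)$. For a function $h$ with value $h_F$ at $\omega=0$, $k=1$, we define the regular part $R[h]$ of the Cooper loop by

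$$
\int_kD\,h=L\,h_F+R[h],\qquad L=\ln\frac{8E_F}{\Delta}-2. \tag{7}
$$

In particular, $R[1]=0$ and $R[k^2]=\int_0^\infty k^2\,\mathrm{sgn}(k-1)\,dk=-\frac23$.

As usual [3,12], the normal self-energy multiplies $L$ by $Z^2m^*/m=1+\lambda^2\mathcal Z_2$, where $Z$ is the quasiparticle residue and $\Delta=Z\Sigma_{12,F}$. It also changes $R$ by $O(\lambda^2)$, which matters only in fourth-order diagrams. Inserting Eq. (7) into Eq. (6) and iterating the regular part gives

$$
1+(1+\lambda^2\mathcal Z_2)L\,\Gamma=0, \tag{8}
$$

$$
\Gamma=(I-IRI+IRIRI-\dots)_F\equiv\lambda\gamma_1+\lambda^2\gamma_2+\lambda^3\gamma_3+\dots
$$

At the critical temperature the same equation holds, with $\Delta$ replaced by $\pi e^{-\gamma_E}T_c$ in $L$.

### B. First order

The first-order kernel is $I_1=1+\frac\rho2(k^2+k'^2)$. Because $R[1]=0$, the term $I_1RI_1RI_1$ is $O(\rho^2)$. Denoting Fermi-surface values by a bar, we get

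$$
\gamma_1=1+\rho,\qquad \gamma_2=\bar I_2+\tfrac23\rho,\qquad \gamma_3=\bar I_3-2\mathcal R, \tag{9}
$$

where $\mathcal R=R[I_1(F,k)\,I_2(k,F)]$.

The Hartree–Fock self-energy is $\frac\lambda3[1+c(k^2+\frac35)]$. Its constant part is absorbed in the chemical potential. The rest replaces the mass by $m_1$, with $1/m_1=1+\frac23c\lambda$. By dimensional analysis, we may omit all such insertions if we replace $\lambda\to m_1\lambda$ and $E_F\to E_F/m_1$. Solving Eq. (8) for $L$ then gives

$$
\ln\frac{\Delta}{E_F}=3\ell-2+\frac1{\lambda\gamma_1}
+\Big[\frac{2c}3-\frac{\gamma_2}{\gamma_1^2}\Big]
+\lambda\Big[\frac{2c}3+\frac{\gamma_2^2}{\gamma_1^3}-\frac{\gamma_3}{\gamma_1^2}-\frac{\mathcal Z_2}{\gamma_1}\Big]. \tag{10}
$$

It remains to compute $\bar I_2$, $\mathcal Z_2$, $\mathcal R$ and $\bar I_3$.

### C. Second order

We write the particle-hole bubble with a weight $h$ as

$$
\chi[h]=-\int_lG(l-\tfrac q2)\,G(l+\tfrac q2)\,h(\mathbf l),\qquad \chi\equiv\chi[1].
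$$

One bubble contributes $\Phi_i=-\chi[V_iV_i]$ to channel $i=c,s$. The direct and exchange channels have the same singlet $s$-wave projection, and together they give $I_2=\frac12(\Phi_c-3\Phi_s)$. For the Cooper pair, $\mathbf q=\mathbf k-\mathbf k'$ and the mean momenta are $\pm\mathbf p$ with $\mathbf p=(\mathbf k+\mathbf k')/2$. Equation (5) therefore yields, before angle averaging,

$$
I_2=(1+2cq^2+2bp^2)\,\chi+2b\,\chi[l^2]. \tag{11}
$$

Let $z=q/2$ and $\tau(z)=\operatorname{artanh}z$. On the Fermi surface the angle average is $\int_0^12z\,dz$, and $p^2=1-z^2$. The static bubbles are (Appendix A)

$$
\chi=\frac{f(z)}{2z},\qquad \chi[l^2]=\frac12+\frac{1-z^2}2\chi,\qquad f(z)=z+(1-z^2)\tau(z). \tag{12}
$$

With $f_0\equiv\int_0^1f=(1+2\ell)/3$ and $\int_0^1z^2f=(4+2\ell)/15$, we find

$$
\bar I_2=f_0+\frac{6+8\ell}5\,b+\frac{32+16\ell}{15}\,c. \tag{13}
$$

The second-order normal self-energy contains the weight $\frac14(V_c^2+3V_s^2)=1+\frac\rho2(q_d^2+q_x^2)$. Interchanging the two equivalent internal lines interchanges $q_d$ and $q_x$. This self-energy is hence $\lambda^2(\Sigma_0+\rho\Sigma_1)$, where $\Sigma_n=\int_qq^{2n}\chi\,G(k+q)$. Appendix A gives the following values on the Fermi surface:

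| | $\Sigma_n$ | $\partial_k\Sigma_n$ | $\partial_{i\omega}\Sigma_n$ |
|---|---|---|---|
| $n=0$ | $\frac{11-2\ell}{30}$ | $\frac{2+\ell}{15}$ | $-\ell$ |
| $n=1$ | $\frac{167-24\ell}{315}$ | $\frac{11-2\ell}{35}$ | $\frac{2-14\ell}{15}$ |

Below, $\Sigma_0$ stands for its Fermi-surface value. We obtain

$$
\mathcal Z_2=(\partial_{i\omega}-\partial_k)(\Sigma_0+\rho\Sigma_1)=-\frac{2+16\ell}{15}-\frac{19+92\ell}{105}\,\rho. \tag{14}
$$

The quantity $\mathcal R$ requires Eq. (11) with $k$ off the Fermi surface. Let $R_N$ be the regular part of the Cooper loop with the angle-averaged bubble $\chi[N]$ as its argument. We use $I_1(F,k)=1+\rho+\frac\rho2(k^2-1)$ and $p^2=1-z^2+\frac12(k^2-1)$. Also, $(k^2-1)D\to-2\,\mathrm{Re}\,G$ implies $R_{k^2-1}=-2\Sigma_0$. This gives

$$
\mathcal R=R_1+b\,(4R_1-4\Sigma_0-2R_{z^2}+2R_{l^2})+c\,(2R_1-2\Sigma_0+8R_{z^2}). \tag{15}
$$

The three integrals are computed in Appendix B.

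### D. Third order

Apart from self-energy insertions, a two-loop vertex diagram is either a chain of two bubbles, or a bubble in which one vertex is replaced by a bubble of another channel. If the outer bubble is in the Cooper channel, the diagram is reducible and is already contained in Eq. (8). Three classes remain: $\bar I_3=I_{\rm ch}+I_{\rm ph}+I_{\rm pp}$.

**Particle-hole chains.** Their contribution is $\frac12(V_c\chi V_c\chi V_c-3V_s\chi V_s\chi V_s)$. Terms odd in a loop momentum vanish at zero frequency, which leaves

$$
\big[2+\rho(\tfrac32q^2+p^2)\big]\chi^2+2\rho\,\chi\,\chi[l^2]=\big[2+\rho(2+4z^2)\big]\chi^2+\rho\chi .
$$

The angle averages of $\chi^2$ and $z^2\chi^2$ are $\frac18+\frac7{16}\zeta(3)$ and $f_0/3$. Thus

$$
I_{\rm ch}=(1+\rho)\Big[\frac14+\frac78\zeta(3)\Big]+\frac73f_0\,\rho. \tag{16}
$$

In the other two classes, either vertex of the bubble in $I_2$ is replaced by a one-loop vertex $V_i^{(2)}$. This gives

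$$
-V_c^{(2)}\chi V_c+3V_s^{(2)}\chi V_s, \tag{17}
$$

where $\chi$ now stands for the product $-GG$ under the loop integral.

**Inner particle-hole bubble.** Crossing gives $V_c^{(2)}=-\frac12(\Phi_c+3\Phi_s)$ and $V_s^{(2)}=-\frac12(\Phi_c-\Phi_s)$. Equation (17) becomes

$$
\tfrac12\big[\Phi_c\chi(V_c-3V_s)+3\Phi_s\chi(V_c+V_s)\big].
$$

Let $q$ be the transfer through the inner bubble, $\mathbf p=\mathbf k+\mathbf q/2$ and $\mathbf p'=\mathbf k'+\mathbf q/2$. The transfers at the remaining vertex are $\mathbf p\mp\mathbf p'$. There, $V_c-3V_s=4+2\rho(p^2+p'^2)$ and $V_c+V_s=\frac83(c-b)\,\mathbf p\cdot\mathbf p'$. Hence

$$
I_{\rm ph}=\int_q\Big\langle G(k+q)G(k'+q)\Big\{[2+\rho(p^2+p'^2)]\,\chi[V_c(\mathbf p,\mathbf l)V_c(\mathbf l,\mathbf p')]+4(c-b)\,\mathbf p\cdot\mathbf p'\,\chi\Big\}\Big\rangle, \tag{18}
$$

where $\langle\cdots\rangle$ averages $\mathbf k$ and $\mathbf k'$ independently over the Fermi surface.

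**Inner particle-particle bubble.** Let $P$ be its total four-momentum, $\mathbf p=\mathbf k-\mathbf P/2$ and $\mathbf p'=\mathbf k'-\mathbf P/2$. The $s$ and $p$ waves do not mix in this bubble, so

$$
V_c^{(2)}=-V_s^{(2)}=-\big[1+\tfrac\rho2(p^2+p'^2)\big]\Pi_F,\qquad
\Pi_F=\int_l(1+\rho l^2)\,G(\tfrac P2+l)\,G(\tfrac P2-l).
$$

The transfers at the remaining vertex are $\mathbf k-\mathbf k'$ and $\mathbf P$, so that $V_c+3V_s=-2[1+bP^2+c(\mathbf k-\mathbf k')^2]$. Hence

$$
I_{\rm pp}=2\int_P\Pi_F\Big\langle G(P-k)G(P-k')\big[1+\tfrac\rho2(p^2+p'^2)+bP^2+c(\mathbf k-\mathbf k')^2\big]\Big\rangle. \tag{19}
$$

Equations (18) and (19) are evaluated in Appendices A and C. One further constant appears,

$$
\mathcal G=\int_0^{\pi/2}\tau(\sin\phi)\,\tau(\cos\phi)\,d\phi
=8\,\mathrm{Im}\,\mathrm{Li}_3\big(\tfrac{1+i}2\big)+4\ell\,\mathrm G-\frac{3\pi^3}{16}-\frac\pi4\ell^2=0.90919\ldots, \tag{20}
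$$

where $\mathrm G$ is Catalan's constant. The same combination occurs in $c_1$ [4]. The results are:

| | contact term | coefficient of $b$ | coefficient of $c$ |
|---|---|---|---|
| $I_{\rm ph}$ | $\frac{5\pi^2}{72}-\frac{8\ell+1}9$ | $\frac{31\pi^2}{180}-\frac{212\ell}{75}-\frac{53}{25}$ | $\frac{11\pi^2}{36}-\frac{16\ell+17}5$ |
| $I_{\rm pp}$ | $-\mathcal G-\frac{7\pi^2}{72}+\frac{34\ell+2}9$ | $-\frac{8\mathcal G}3-\frac{61\pi^2}{270}+\frac{7532\ell+1774}{675}$ | $-\frac{11\mathcal G}3-\frac{191\pi^2}{540}+\frac{9086\ell+1777}{675}$ |
| $\mathcal R$ | $\frac{\pi^2}{18}-\frac{7\ell}9+\frac5{18}$ | $\frac{11\pi^2}{45}-\frac{764\ell}{225}+\frac{79}{450}$ | $\frac{\pi^2}5-\frac{212\ell+34}{75}$ |

## IV. Results

### A. Range dependence of the gap

In terms of $\rho$ and $\eta$, the coefficients in Eq. (9) are

$$
\gamma_2=f_0+\Big(\frac32+\frac{2\ell}3\Big)\rho+\frac{21-12\ell}{10}\,\eta, \tag{21}
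$$

$$
\begin{aligned}
\gamma_3={}&-\mathcal G+\tfrac78\zeta(3)-\tfrac{5\pi^2}{36}+\tfrac{40}9\ell-\tfrac7{36}\\
&+\Big[-\tfrac{19}{12}\mathcal G+\tfrac78\zeta(3)-\tfrac{107\pi^2}{432}+\tfrac{503}{54}\ell+\tfrac{119}{108}\Big]\rho\\
&+\Big[-\tfrac94\mathcal G+\tfrac{17\pi^2}{80}+\tfrac{89}{50}\ell-\tfrac1{25}\Big]\eta .
\end{aligned} \tag{22}
$$

We insert these and Eq. (14) into Eq. (10), linearize the two brackets, and replace $1/(\lambda\gamma_1)$ by $-\frac\pi2\cot\delta_0(k_F)$. Subtracting the contact result and using $\rho=\frac\pi4k_Fr_e\lambda$ gives our main result:

$$
\boxed{\ \ln\frac{\Delta}{\Delta_0}=-\frac\pi4k_Fr_e\big(1-d_0\lambda-d_1\lambda^2\big)-\frac\pi2v_2k_F^3+\frac{k_F^2v_p}{a}\big(e_0+e_1\lambda\big)+O(k_F^4)\ } \tag{23}
$$

with

$$
\begin{aligned}
d_0&=-\tfrac23(1-\ln2)\approx-0.20457,\\
e_0&=\tfrac35(2\ln2-1)\approx0.23178,\\
d_1&=-\tfrac5{12}\mathcal G+\tfrac78\zeta(3)-\tfrac{13\pi^2}{432}-\tfrac49\ln^22+\tfrac{187}{378}\ln2-\tfrac{461}{756}\approx-0.10445,\\
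e_1&=\tfrac94\mathcal G-\tfrac{17\pi^2}{80}-\tfrac85\ln^22+\tfrac{11}{50}\ln2+\tfrac{147}{50}\approx2.27216 .
\end{aligned} \tag{24}
$$

The limit is $k_F\to0$ at fixed interaction, and the remainder may contain logarithms. By the remark after Eq. (8), the ratio of the critical temperatures has the same expansion.

### B. Checks

**Known limits.** For $\rho=\eta=0$, Eq. (10) gives the GMB constant and

$$
c_1=\mathcal G-\tfrac78\zeta(3)+\tfrac{5\pi^2}{36}+\tfrac49\ell^2-\tfrac{44}{15}\ell+\tfrac{79}{180},
$$

which is the closed form of Ref. [4]. The contact value $\bar I_3=2.23199$ agrees with the Monte Carlo value $2.231993(16)$ of Ref. [3].

The self-energy $\Sigma_0$ reproduces Galitskii's Hartree shift and effective mass [13], and $m_1$ agrees with Ref. [14]. The value of $\Sigma_1$ corresponds to the term $0.064487\,k_F^4a^3r_e\,E_F$ in the energy per particle, as in Ref. [6]. Two of the integrals in the appendices combine into the third-order $p$-wave pair interaction of the contact gas, $-2W_1+\int_0^1(x^2\tau-x)h_0\,dx=-0.334$. The numerical value in Ref. [15] is $-0.33$.

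**Cutoff independence.** With a cutoff $\Lambda$, individual diagrams remain linearly divergent after two-body renormalization. There is no three-body counterterm at this order, so the divergences must cancel. The coefficients of $\lambda^3\Lambda$ in $(1+\lambda^2\mathcal Z_2)\Gamma$ are as follows:

- $I_{\rm ph}$ gives $\frac43b+2c$.
- $-2\mathcal R$ gives $-\frac83b-4c$.
- The mass $m_1$ in the Cooper loop gives $\frac23c$.
- The renormalized two-body bubble leaves an off-shell vertex $-\frac12\lambda^2\rho\Lambda\sum_iG_i^{-1}$, summed over its four legs. It gives $\frac23\rho$ in the particle-hole bubble, $\frac23\rho$ in the Cooper loop and $-\frac23\rho$ in $\mathcal Z_2$.

Since $\rho=2(b+c)$, the sum vanishes separately for $b$ and for $c$.

**Off-shell independence.** One can instead describe the effective range by an energy-dependent vertex, which amounts to adding $\frac\rho2\sum_iG_i^{-1}$ to $F$. Each factor $G_i^{-1}$ cancels a line. Through the first-order residue and the shift of the chemical potential, $\lambda$ is then multiplied by $1+\frac43\rho\lambda+2\rho\Sigma_0\lambda^2$. The other changes are

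$$
\delta\gamma_2=-\tfrac43\rho,\qquad \delta\gamma_3=-(\tfrac83f_0+4\Sigma_0)\rho,\qquad \delta\mathcal Z_2=2\Sigma_0\rho .
$$

They cancel in Eq. (10) at both orders.

### C. Comparison with literature and discussion

The effective-range term in Eq. (23) is

$$
-\frac\pi4k_Fr_e\big[1+0.1302\,k_Fa+0.0423\,(k_Fa)^2\big].
$$

Its first term is the known tree-level correction. For neutrons, with $a=-18.5$ fm and $r_e=2.7$ fm, the three terms at $k_Fa=-0.5$ are $-0.0573$, $+0.0037$ and $-0.0006$. The loop corrections thus weaken the suppression of the gap by the range, and they decrease quickly with the order.

The $p$-wave term behaves differently. Its two-loop coefficient is ten times the one-loop coefficient, and their sum changes sign at $k_Fa\approx-0.16$. The one-loop term alone is therefore a poor estimate except at very weak coupling. For neutrons at these densities, the $p$-wave and shape terms each stay below $10^{-3}$ if $|v_p|,|v_2|\lesssim3$ fm$^3$.

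The exponentially small terms limit the practical range of any such power series. The term linear in the gap found in Ref. [4] is a 5% correction to $\Delta_0$ at $k_Fa=-0.5$ and of order one at $k_Fa=-1$. Equation (23) should therefore be used quantitatively only for $k_F|a|\lesssim0.5$.

Finally, the remainder in Eq. (23) cannot be determined from phase shifts alone. Consider the leading three-body force, with antisymmetrized matrix element $D_3(\mathbf k_1-\mathbf k_2)\cdot(\mathbf k_1'-\mathbf k_2')$, where 1 and 2 are the particles of equal spin. Let $n_0=\frac23N_0E_F$ be the density per spin. Closing one line changes the $s$-wave pair interaction by $\frac65D_3n_0k_F^2$. Closing two lines changes the Hartree shift by $\delta U=\frac{11}5D_3n_0^2k_F^2$. Hence

$$
\delta\ln\Delta=-\frac9{11}\,\frac{\delta U}{\lambda^2E_F}=O(k_F^4). \tag{25}
$$

A repulsive force raises $U$ and lowers the gap. These are the signs anticipated in Ref. [2] for the three-body force induced by a low cutoff. Equation (25) fixes their ratio when that cutoff is well above $k_F$.

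## V. Summary and outlook

We have extended the third-order calculation of the gap from the contact interaction to a general short-range interaction. Equations (23) and (24) give the complete range dependence of $\ln\Delta$ and $\ln T_c$ through order $k_F^3$, two orders beyond the tree-level result. They convert the gap of a cold atomic gas into that of very dilute neutron matter. They also provide an analytic low-density limit against which the scheme of Ref. [2] can be tested when it is applied to nuclear interactions.

We have not computed the terms of order $\lambda^2$ and $\lambda^3$ in $\ln\Delta_0$ itself, which cancel in the ratio. Reaching higher densities will also require the range dependence of the terms linear in the gap.

## Appendix A: Particle-hole integrals

### 1. Bubbles and elementary integrals

We use Euclidean polarization functions with subtracted power divergences, as in Ref. [7]. Let $\nu=i\omega/q$ and $w=z-\nu$. Define

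$$
\{Q,\ f,\ f_\perp\}(w)=\int_{-1}^1\frac{dx}{w-x}\Big\{\frac12,\ \frac{1-x^2}2,\ \frac{(1-x^2)^2}4\Big\},
$$

and write $\bar f=f(\bar w)$. On the cut, $\mathrm{Re}\,f$ is the function in Eq. (12), and $\mathrm{Re}\,f_\perp=\frac12(1-z^2)f+\frac z3$.

Taking the third axis along $\mathbf q$ and integrating over the transverse momenta gives

$$
\chi=\frac{f+\bar f}{4z},\qquad \chi[l_3]=\nu\chi,\qquad \chi[l^2]=\frac13+\nu^2\chi+\frac{f_\perp+\bar f_\perp}{4z}. \tag{A1}
$$

For $G=G(k+q)$ with $k$ on the Fermi surface,

$$
\langle G\rangle=-\frac Qq,\qquad \langle p_3G\rangle=-\frac{1+\nu Q}q,\qquad \langle p^2G\rangle=(1-z^2)\langle G\rangle+2z\langle p_3G\rangle. \tag{A2}
$$

The measure is $\int_qh=16\{\!\{z^3h\}\!\}$, where $\{\!\{\cdots\}\!\}=\int_0^\infty dz\int\frac{d(\omega/q)}{2\pi}\cdots$.

Unless stated otherwise, the real integrals below run from 0 to 1. Let

$$
\psi=\ln\frac{1-x^2}{x^2},\qquad B=\ln\frac{x+y}{|x-y|}.
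$$

Integration by parts gives:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $t_n=\int x^n\tau$ | $\ell$ | $\frac12$ | $\frac\ell3+\frac16$ | $\frac13$ | $\frac\ell5+\frac3{20}$ | $\frac{23}{90}$ |
| $\int x^n\tau^2$ | $\frac{\pi^2}{12}$ | $\ell$ | $\frac{\pi^2}{36}+\frac13$ | $\frac{2\ell}3+\frac1{12}$ | $\frac{\pi^2}{60}+\frac13$ | $\frac{23\ell}{45}+\frac{19}{180}$ |

We also need

$$
\int\frac{\tau^2}x=\tfrac78\zeta(3),\qquad \int x^4\psi=\tfrac{2\ell}5-\tfrac8{15},
$$

$$
\int x^3\tau\psi=\tfrac{2\ell}3-\tfrac5{12}-\tfrac{\pi^2}{16},\qquad
\int x^5\tau\psi=\tfrac{23\ell}{45}-\tfrac{43}{90}-\tfrac{\pi^2}{24}.
$$

By homogeneity, with $s_j=\int x^j/(1+x)$,

$$
\iint x^jy^kB=\frac{2(t_j+t_k)}{j+k+2},\qquad \iint\frac{x^jy^k}{x+y}=\frac{s_j+s_k}{j+k+1}. \tag{A3}
$$

### 2. Reduction to one dimension

The frequency integrals are

$$
\int\frac{d(\omega/q)/2\pi}{(w-x)(w-y)}=-\frac{\vartheta}{|x-y|},\qquad
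\int\frac{d(\omega/q)/2\pi}{(w-x)(\bar w-y)}=\frac{1-\vartheta}{|2z-x-y|}, \tag{A4}
$$

where $\vartheta=1$ if $z$ lies between $x$ and $y$, and $\vartheta=0$ otherwise.

Let $A(w)=\int_{-1}^1\varrho(x)\,dx/(w-x)$, where $\varrho$ has parity $(-1)^{n+1}$. We multiply Eq. (A4) by $z^n$, integrate over $z>0$, and fold the $x$ and $y$ integrals onto the unit square. The logarithm of the upper limit cancels by parity. After dropping its powers, we get

$$
\{\!\{z^nA\,(f+\bar f)\}\!\}=\frac12\int\varrho\,h_n\,dx,\qquad h_n(x)=\int(1-y^2)K_n\,dy, \tag{A5}
$$

with

$$
\begin{aligned}
K_0&=B-\tfrac{2x}{x+y},\\
K_1&=\tfrac{x+y}2B-x-2y-\tfrac{x^2}{x+y},\\
K_2&=\tfrac{(x+y)^2}4B-x^2-\tfrac76xy-\tfrac{2x^3}{3(x+y)},\\
K_3&=\tfrac{(x+y)^3}8B-\tfrac{13}{12}(x^3+y^3)-\tfrac12xy(x+y)-\tfrac{x^4+y^4}{4(x+y)}.
\end{aligned}
$$

Likewise, $\{\!\{A(f_\perp+\bar f_\perp)\}\!\}=\frac14\int\varrho\,h_\perp$ with $h_\perp=\int(1-y^2)^2K_0\,dy$. Explicitly,

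$$
\begin{aligned}
h_0&=(\tfrac43-2x+2x^3)\tau+\tfrac23x^3\psi+\tfrac23x-2x^2,\\
h_1&=(\tfrac14+\tfrac23x-\tfrac32x^2+\tfrac54x^4)\tau+\tfrac13x^4\psi-\tfrac12-\tfrac14x+\tfrac13x^2-\tfrac54x^3,\\
h_2&=(\tfrac1{15}+\tfrac14x+\tfrac13x^2-\tfrac76x^3+\tfrac{11}{12}x^5)\tau+\tfrac15x^5\psi-\tfrac7{30}x-\tfrac14x^2+\tfrac15x^3-\tfrac{11}{12}x^4,\\
h_\perp&=(\tfrac{16}{15}-2x+4x^3-2x^5)\tau+(\tfrac43x^3-\tfrac45x^5)\psi+\tfrac{14}{15}x-\tfrac{10}3x^2-\tfrac45x^3+2x^4.
\end{aligned}
$$

The required moments are

$$
\begin{aligned}
&\int\tau h_0=\tfrac{5\pi^2}{72}-\tfrac{8\ell+1}9, &&\int x^2\tau h_0=\tfrac{\pi^2}{108}-\tfrac{10\ell}{27}+\tfrac5{54},\\
&\int xh_0=0, &&\int h_1=\tfrac{2\ell-11}{15},\\
&\int x\tau h_1=\tfrac{\pi^2}{216}-\tfrac{37\ell}{135}-\tfrac{161}{540}, &&\int\tau h_2=\tfrac{7\pi^2}{1080}-\tfrac{151\ell}{675}-\tfrac{289}{1350},\\
&\int\tau h_\perp=\tfrac{7\pi^2}{180}-\tfrac{44\ell+8}{75}, &&\int h_3=\tfrac{4\ell}{105}-\tfrac{167}{630}.
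\end{aligned} \tag{A6}
$$

### 3. The diagram $I_{\rm ph}$

Inserting Eqs. (A1) and (A2) into Eq. (18) gives

$$
\begin{aligned}
I_{\rm ph}={}&2\{\!\{Q^2(f+\bar f)\}\!\}+4b\,\{\!\{[(1+4z^2)Q^2-(wQ-1)^2](f+\bar f)\}\!\}\\
&+4c\,\{\!\{[1+4zQ+2(1+z^2-2zw)Q^2](f+\bar f)+Q^2(\tfrac43z+f_\perp+\bar f_\perp)\}\!\}.
\end{aligned}
$$

The densities $\varrho$ of $Q$, $Q^2$, $wQ^2$ and $(wQ-1)^2$ are $\frac12$, $\tau$, $x\tau$ and $x^2\tau-x$. A single pole has frequency integral $\frac12\mathrm{sgn}(z-x)$, which gives $\{\!\{f+\bar f\}\!\}=-\frac14$ and $\{\!\{zQ^2\}\!\}=-f_0/4$. Therefore

$$
I_{\rm ph}=\int\tau h_0+b\int(2fh_0+8\tau h_2)
+c\Big\{\int\big[\tau(4h_0+4h_2+h_\perp)+(4-8x\tau)h_1\big]-1-\tfrac43f_0\Big\}.
$$

With Eq. (A6), this is the entry in the table of Sec. III D.

### 4. The normal self-energy

On the Fermi surface, Eq. (A5) gives $\Sigma_n=-\frac{4^n}2\int h_{2n+1}$.

For general $k$ at $\omega=0$, the density of $-q\langle G\rangle$ equals $1/2k$ on the interval $|x+\xi_k/q|<k$. Differentiating its height and its end points gives

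$$
\partial_k\Sigma_n=-\Sigma_n-4^n\big[\tfrac12h_{2n+1}(1)-\tfrac14h_{2n}(1)\big].
$$

The values of $h_0,\dots,h_3$ at $x=1$ are $\frac{4\ell-4}3$, $\frac{2\ell-5}3$, $\frac{2\ell-6}5$ and $\frac{12\ell-46}{45}$.

For the frequency derivative we integrate by parts. This replaces $f+\bar f$ by $\bar f'-f'$, where $f'$ has density $-y$. The same folding as before gives

$$
\partial_{i\omega}\Sigma_n=-\frac{4^n}2\iint y\,\tilde K_{2n},
$$

$$
\tilde K_0=B+\tfrac{2y}{x+y},\qquad \tilde K_2=\tfrac{(x+y)^2}4B-y^2+\tfrac{xy}6+\tfrac{2y^3}{3(x+y)}.
$$

Equation (A3) then yields the table of Sec. III C.

## Appendix B: Regular part of the Cooper loop

Let $k=k'+q$ with $k'$ on the Fermi surface, so that $\xi_k=q(z-x)$ with $-1<x<1$. We represent the bubble as an integral over $y$, as in Appendix A. Its weight is then $N=1$, $N=z^2$, or $N=(z-y)^2+\frac12(1-y^2)$ for $l^2$. The frequency integral gives

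$$
\int_kD\,\langle\chi[N]\rangle=\frac14\int_{-1}^1\!dx\int_{-1}^1\!dy\,\frac{1-y^2}{x-y}\int_0^\infty\!dz\,N\Big[\frac1{|z-x|}-\frac{2(1-\vartheta)}{|2z-x-y|}\Big].
$$

The gap acts as a cutoff $|\xi_k|>\Delta/2$, that is, $|z-x|>\Delta/4z$.

Let $z_0=(x+y)/2$ and

$$
P_u(z)=\int_0^z\frac{N(z')-N(u)}{z'-u}\,dz'.
$$

We integrate over $z$, fold onto $x>0$, and remove the term proportional to $L=\ln(4/\Delta)-2$. The result is

$$
R_N=\int_0^1\!dx\ \mathrm P\!\!\int_{-1}^1\!dy\,\frac{1-y^2}{4(x-y)}
\Big\{4(1+\ln x)N(x)-2P_x(x)+P_{z_0}(x)+\mathrm{sgn}(y)P_{z_0}(y)-2\theta(y)N(z_0)B\Big\}.
$$

The first term gives the static bubble. In the last term, the pole at $y=x$ disappears after symmetrizing in $x$ and $y$. Equation (A3) then gives

$$
\begin{aligned}
R_1&=2\int f\,(1+\ln x)-\tfrac{2\ell+1}6=\tfrac{\pi^2}{18}-\tfrac{7\ell}9+\tfrac5{18},\\
R_{z^2}&=2\int x^2f\,(1+\ln x)-\tfrac{6\ell+7}{20}=\tfrac{\pi^2}{90}-\tfrac{79\ell}{450}-\tfrac{31}{900},\\
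R_{l^2}&=2\int(f_\perp+\tfrac23x)(1+\ln x)-\tfrac{\ell+2}6=\tfrac{\pi^2}{45}-\tfrac{203\ell}{450}+\tfrac{52}{225}.
\end{aligned}
$$

Here we used that $\int x^n\tau\ln x$ equals $\frac{\pi^2}{24}-\ell$, $\frac{\pi^2}{72}-\frac\ell9-\frac5{36}$ and $\frac{\pi^2}{120}-\frac\ell{25}-\frac{37}{400}$ for $n=0,2,4$. These values follow from the power series of $\tau$.

## Appendix C: Particle-particle integrals

We use Kaiser's variables [16], $s=P/2$ and $\kappa^2=1+i\Omega-s^2$, where $\Omega$ is the total frequency. We also set $X=(1+s^2-\kappa^2)/2s$. Then $G\equiv G(P-k)=1/(\kappa^2-p^2)$, and

$$
\langle G\rangle=-\frac{Q(X)}{2s},\qquad \langle\hat{\mathbf k}\cdot\hat{\mathbf P}\,G\rangle=-\frac{XQ(X)-1}{2s},\qquad \langle p^2G\rangle=\kappa^2\langle G\rangle-1.
$$

The bubble is $\Pi_F=(1+\rho\kappa^2)\Pi-\frac23\rho$, where, for $\mathrm{Im}\,\kappa>0$,

$$
\Pi=\frac{i\pi\kappa}2-\frac{f(s+\kappa)+f(s-\kappa)}{2s}.
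$$

Since $\int_P\Pi\langle G\rangle=-\Sigma_0$ and $\int_P\langle G\rangle^2=-f_0$, Eq. (19) becomes

$$
I_{\rm pp}=2W_0+8bW_s+4c(W_0-W_1)+2\rho\big(2W_\kappa+\Sigma_0+\tfrac23f_0\big). \tag{C1}
$$

Here $W_0$, $W_s$ and $W_\kappa$ are $\int_Pg\,\Pi\langle G\rangle^2$ with $g=1$, $s^2$ and $\kappa^2$, and $W_1=\int_P\Pi\langle\hat{\mathbf k}\cdot\hat{\mathbf P}\,G\rangle^2$.

Closing the frequency contour around the negative real energy axis gives

$$
\int_Ph=-\frac{16}\pi\int s^2\kappa\,\mathrm{Im}\,h\;ds\,d\kappa
$$

over the quarter disc $s^2+\kappa^2<1$. We split this domain into two regions.

**Region I** is $s+\kappa<1$. Here $Q$ is real and $\mathrm{Im}\,\Pi=-\pi\kappa/2$. With $x,y=s\pm\kappa$, one has $Q=\tau(x)+\tau(y)$. The first three integrals become

$$
\frac14\int_{-1}^1\!\int_{-1}^1g\,\kappa^2[\tau(x)+\tau(y)]^2\,dx\,dy,
$$

which are products of the moments in Appendix A. For $W_1$, integrating over $s$ at fixed $X$ gives

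$$
\int_1^\infty\big[X^2-\tfrac23-X(X^2-1)Q\big](XQ-1)^2\,dX .
$$

Integration by parts with $Q'=1/(1-X^2)$ reduces this to $\int_1^\infty Q^2\,dX=\pi^2/6$.

**Region II** is $0<s<X<1$. Here

$$
Q=\tau(X)+\frac{i\pi}2,\qquad \Pi=-1-(X-s)Q+\kappa S,\qquad S=\tau\Big(\frac{1-sX}\kappa\Big).
$$

Its contribution is $-\frac4\pi\int_0^1dX\int_0^Xds\,s\,g\,\mathrm{Im}(\Pi Q^2)$, with $Q^2\to(XQ-1)^2$ and $g=1$ for $W_1$. The terms without $S$ are polynomials in $s$, $X$ and $\tau$. The terms with $S$ equal $-4J$, where

$$
J=\int\varphi\,M_g\,dX,\qquad M_g=\int_0^Xs\,g\,\kappa S\,ds.
$$

Here $\varphi=\tau$ for the first three integrals and $\varphi=X(X\tau-1)$ for $W_1$.

Let $Y=\sqrt{1-X^2}$, $\mathcal L=\ln(XY/2)$ and $E=\int_0^XS\,ds/\kappa$. We integrate by parts, using $\partial_sS=-1/(s\kappa)$, $S|_{s=X}=\tau(Y)$, and $S\simeq\ln(2/sY)$ for $s\to0$. This gives

$$
\begin{aligned}
M_1&=\tfrac12XY^2E+\tfrac13Y^3\tau(Y)+(\tfrac13-\tfrac12X^2)\mathcal L,\\
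M_{s^2}&=\tfrac18XY^2(7X^2-3)E+(Y^3-\tfrac{17}{15}Y^5)\tau(Y)-(\tfrac2{15}-\tfrac{23}{24}X^2+\tfrac78X^4)\mathcal L+\tfrac{11}{40}X^2-\tfrac{19}{60}X^4,\\
M_{\kappa^2}&=\tfrac38XY^4E+\tfrac15Y^5\tau(Y)+(\tfrac15-\tfrac58X^2+\tfrac38X^4)\mathcal L+\tfrac1{40}X^2+\tfrac1{60}X^4.
\end{aligned}
$$

The substitution $s=X-Y\sinh u$ gives

$$
E=\int_0^\tau\ln\frac{\cosh[(\tau+u)/2]}{\sinh[(\tau-u)/2]}\,du,\qquad\text{hence}\qquad \frac{dE}{dX}=-\frac{\mathcal L}{Y^2}.
$$

One more integration by parts therefore eliminates $E$. The remaining integrals are

$$
\begin{aligned}
&\int\tau\mathcal L=\tfrac{\pi^2}{24}-2\ell-\tfrac{\ell^2}2, &&\int X^2\tau\mathcal L=\tfrac{\pi^2}{72}-\tfrac{13\ell+5}{18}-\tfrac{\ell^2}6,\\
&\int X^4\tau\mathcal L=\tfrac{\pi^2}{120}-\tfrac{149\ell+73}{300}-\tfrac{\ell^2}{10}, &&\int\tfrac{\mathcal L}{1+X}=-\tfrac{\pi^2}8-\tfrac{\ell^2}2,\\
&\int X\mathcal L=2\int X^3\mathcal L=-\tfrac{1+\ell}2, &&\int XY^3\tau(Y)=t_4,\\
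&\int Y^3\tau(X)\tau(Y)=\tfrac38\mathcal G+\tfrac{\ell-1}{12}, &&\int Y^5\tau(X)\tau(Y)=\tfrac5{16}\mathcal G+\tfrac{\ell-1}8.
\end{aligned}
$$

The last two follow with $X=\sin\phi$. The harmonics $\cos2\phi$ and $\cos6\phi$ drop out by symmetry, and $\int_0^{\pi/2}\cos4\phi\;\tau(\sin\phi)\tau(\cos\phi)\,d\phi=\frac23(\ell-1)$.

Collecting the terms, we find:

| | region I | region II, without $S$ | $J$ |
|---|---|---|---|
| $W_0$ | $\frac{\pi^2}{36}-\frac1{12}$ | $\frac{4\ell}3+\frac5{12}-\frac{\pi^2}{48}$ | $\frac{\mathcal G}8+\frac{\pi^2}{72}-\frac{5\ell}{36}+\frac1{18}$ |
| $W_s$ | $\frac{\pi^2}{540}+\frac1{72}$ | $\frac{53\ell}{150}+\frac{109}{600}-\frac{\pi^2}{240}$ | $\frac{\mathcal G}{48}+\frac{\pi^2}{1080}-\frac{47\ell}{5400}+\frac{217}{10800}$ |
| $W_\kappa$ | $\frac{\pi^2}{90}-\frac1{24}$ | $\frac{289\ell}{450}+\frac{167}{1800}-\frac{\pi^2}{90}$ | $\frac{\mathcal G}{16}+\frac{\pi^2}{180}-\frac{79\ell}{1800}+\frac{119}{3600}$ |
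| $W_1$ | $\frac5{36}-\frac{\pi^2}{108}$ | $\frac{29\ell}{45}-\frac{19}{90}-\frac{\pi^2}{72}$ | $\frac{\mathcal G}{48}-\frac{\pi^2}{216}+\frac{29\ell+13}{1080}$ |

Each $W$ is the sum of the first two entries minus $4J$. This gives $W_0\approx0.48602$, $W_s\approx0.24906$, $W_\kappa\approx0.03911$ and $W_1\approx0.13042$. Inserting the exact values into Eq. (C1) gives the entry $I_{\rm pp}$ in the table of Sec. III D.
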